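\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\CP}{\mathscr{P}}
\newcommand{\CQ}{\mathscr{Q}}
\newcommand{\CM}{\mathscr{M}}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\qnd}[1]{\langle #1\rangle_\sigma^{\mathrm{ns}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
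\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of the classification of positive cones on algebras
with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Astier and Unger showed that an algebra with involution has exactly two
positive cones over each non-nil ordering of its base field, and none over
the other orderings. We give a short proof, based on Witt decomposition and
the trace form of a field extension. It also shows that every prepositive
cone is maximal. We deduce their analogues of the theorems of Artin--Schreier
and Artin. Finally, we prove their criterion for the existence of positive
involutions for involutions of the first kind, and show that it is false for
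unitary involutions.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{AU-pos} Astier and Unger proposed positive cones as the counterpart,
for an algebra with involution $(A,\s)$, of the orderings of a field. The
central result of that paper is their classification
\cite[Theorem~7.5]{AU-pos}: positive cones lie only over the orderings $P$ of
the base field at which the signature of hermitian forms is not identically
zero, and over such a $P$ there are just two, namely the cone generated by
the elements of maximal signature and its negative.

The original proof transports cones along Morita equivalences and extends
them to a real closure by means of convex geometry. The authors later found a
mistake in the second step and gave another proof in \cite{AU-sign}. That
proof uses the hermitian version of Pfister's local-global principle
\cite{LU,BU}, the continuity of signatures, Garrel's pairing of hermitian
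forms, and the description in \cite{AU-prime} of the ``prime ideals'' of the
Witt group.

In the present paper we prove the classification (Theorem~\ref{main}) without
any of these tools. The whole argument is in Sections~\ref{sec:zero}
and~\ref{sec:cones}. A trace form shows that two hermitian forms with the same
signature at $P$ become Witt equivalent after multiplication by a quadratic
form that is positive definite at $P$ (Lemma~\ref{local}). Forms with values
in a cone are anisotropic, so for them Witt equivalence is isometry, and the
cone is therefore unique up to sign. We obtain a little more than
\cite[Theorem~7.5]{AU-pos}: every prepositive cone is maximal. Leader
\cite{Leader} proved this for quaternion algebras over a field that is dense
in its real closure. (He also reports that the contrary announcement in
\cite[Remark~3.3(2)]{AU-pos} is to be retracted.) The analogues of the
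theorems of Artin--Schreier and Artin follow quickly (Theorems~\ref{AS}
and~\ref{Artin}).

Several of the ideas have earlier sources. Lemma~\ref{local} is a form of the
local-global principle at a single ordering, and its proof follows Scharlau's
transfer method \cite{Sch-ind}. Maximal forms, and the device of comparing
multiples of two forms, come from \cite[Section~3]{AU-PS}. Our construction of
a cone is a variant of \cite[Example~3.13]{AU-pos} and
\cite[Section~2.4]{AU-sign}.

Finally, we consider the application in \cite[Theorem~6.8]{AU-pos}, which
asserts that positive involutions exist at every non-nil ordering. We prove it
for involutions of the first kind, and for fields dense in their real closure
(Theorem~\ref{positive}). In general it is false
(Theorem~\ref{counter}), and so is the assertion that the space of positive
cones is spectral (Remark~\ref{consequences}). The classification is not
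affected.

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{AU-pos}. General references are \cite{Knus},
\cite{BOI}, \cite{Lam} and \cite{Sch}.

Throughout, $F$ is a field of characteristic not $2$, with Witt ring $W(F)$ and
set of orderings $X_F$. Orderings contain $0$. For $P\in X_F$ we put
$P^\x:=P\sm\{0\}$ and fix a real closure $F_P$. We fix a finite-dimensional
simple $F$-algebra $A$ with centre $K$, and an involution $\s$ on $A$ whose
fixed field in $K$ is $F$. We write $\Sym(A,\s)$ for the set of elements fixed
by $\s$, and $\Sym(A,\s)^\x$ for the invertible ones. A finitely generated
right $A$-module is determined up to isomorphism by its length, called its
\emph{rank}. Let $\ell:=\rk A$.

By a \emph{form} we mean a nonsingular hermitian form $h\colon M\x M\to A$
over $(A,\s)$ on such a module. Quadratic forms over $F$ are always named as
such, and are also nonsingular. We let $D(h):=\{h(x,x)\mid x\in M\}$, and call
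$h$ \emph{anisotropic} if $h(x,x)\neq0$ for all $x\neq0$. For $a\in\Sym(A,\s)$
let $\qf{a}_\s(x,y):=\s(x)ay$ on $A\x A$. Factoring out the radical gives a
form $\qnd{a}$, with
\[a\in D(\qnd{a})=\{\s(x)ax\mid x\in A\}.\]
The forms on the module $A$ are the $\qf{a}_\s=\qnd{a}$ with
$a\in\Sym(A,\s)^\x$. We use the following standard facts, cf.\
\cite[Chapter~I]{Knus} or \cite[Chapter~7]{Sch}.
\begin{enumerate}[(W1)]
\item A submodule on which $h$ is nonsingular is an orthogonal summand. If $h$
is anisotropic this applies to every submodule, so $h$ is an orthogonal sum of
forms of rank $1$.
\item Every form $h$ is the orthogonal sum of an anisotropic form $h_\an$ and a
hyperbolic form. The class of $h$ in the Witt group $W(A,\s)$ determines
$h_\an$ up to isometry. A form is hyperbolic if and only if it has a totally
isotropic submodule of half the dimension, and hyperbolic forms of equal rank
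are isometric.
\end{enumerate}

We recall the definition of the signature $\sign_P^\eta$ at $P\in X_F$ from
\cite{AU-Kneb}. Either $K\ox_FF_P\cong F_P\x F_P$, or $h\ox F_P$ is Morita
equivalent to an $\ve$-hermitian form over $F_P$, $F_P(\sqrt{-1})$ or
$(-1,-1)_{F_P}$ with its standard involution, where $\ve=\pm1$ is independent
of $h$ and $\ve=1$ for $F_P(\sqrt{-1})$. If $\ve=1$, then $\sign_P^\eta h$ is
the Sylvester signature of that form, multiplied by a sign that is fixed by a
tuple of reference forms $\eta$. In all other cases it is $0$. Hence:
\begin{enumerate}[(S1)]
\item $\sign^\eta_P\colon W(A,\s)\to\Z$ is additive,
$|\sign_P^\eta h|\leq\dim_FM$, and
$\sign_P^\eta(q\ox h)=\sign_Pq\cdot\sign_P^\eta h$ for every quadratic form
$q$.
\item If $\sign_P^\eta h=0$, then $(2\x h)\ox F_P$ is hyperbolic.
\end{enumerate}
For $\ve=1$, (S2) is Sylvester's law of inertia. In the other cases all forms
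over $F_P$ are hyperbolic, except for the skew-hermitian forms over
$(-1,-1)_{F_P}$, which are classified by their rank, cf.\
\cite[Chapter~10]{Sch}. An ordering $P$ is \emph{nil} if $\sign_P^\eta=0$. The
set of nil orderings is $\Nil[A,\s]$, and $\wt X_F:=X_F\sm\Nil[A,\s]$.

\begin{defi}[{\cite[Definition~3.1]{AU-pos}}]
A set $\CP\subseteq\Sym(A,\s)$ is a \emph{prepositive cone over} $P\in X_F$ if
\begin{enumerate}[(P1)]
\item $\CP\neq\varnothing$;
\item $\CP+\CP\subseteq\CP$;
\item $\s(x)\CP x\subseteq\CP$ for all $x\in A$;
\item $\{u\in F\mid u\CP\subseteq\CP\}=P$;
\item $\CP\cap-\CP=\{0\}$.
\end{enumerate}
The \emph{positive cones} are the maximal members of the set of all
prepositive cones. They form the set $X_{(A,\s)}$.
\end{defi}

If $\CP$ is a prepositive cone over $P$, then so is $-\CP$, and
$\CP\neq\{0\}$ by (P4). Given (P5), axiom (P4) is equivalent to
$\CP\neq\{0\}$ together with $P\CP\subseteq\CP$.

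For $S\subseteq\Sym(A,\s)$, let $\CC_P(S)$ be the set of finite sums of
elements $u\s(x)ax$ with $u\in P$, $x\in A$ and $a\in S$. If $S$ has a nonzero
element, $\CC_P(S)$ is a prepositive cone over $P$ as soon as it satisfies
(P5). Finally, put
\begin{align*}
m_P&:=\max\{\sign_P^\eta\qf{a}_\s\mid a\in\Sym(A,\s)^\x\},\\
\CM_P^\eta&:=\{a\in\Sym(A,\s)^\x\mid\sign_P^\eta\qf{a}_\s=m_P\}\cup\{0\}.
\end{align*}

\section{Forms of signature zero}\label{sec:zero}

The next lemma is the only point in the proof of the classification at which
we pass to the real closure.

\begin{lemma}\label{local}
Let $P\in X_F$ and let $h$ be a form with $\sign_P^\eta h=0$. Then
$\pi\ox h$ is hyperbolic for some quadratic form
$\pi=\qf{v_1,\ldots,v_r}$ with $r\geq1$ and $v_1,\ldots,v_r\in P^\x$.
\end{lemma}

\begin{proof}
We may replace $h$ by $2\x h$. By (S2), $M\ox_FF_P$ then has a totally
isotropic submodule $N$ of half the dimension. Choose a finite extension $L$ of
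$F$ inside $F_P$ such that $N$ has an $F_P$-basis in $M\ox_FL$. Then
$N_0:=N\cap(M\ox_FL)$ is a submodule of $M\ox_FL$ of half the dimension, on
which $h\ox L$ vanishes. Let $q(\lambda,\lambda'):=\Tr_{L/F}(\lambda\lambda')$
be the trace form of $L/F$. The form $q\ox h$ on $M\ox_FL$ is
$(\id_A\ox\Tr_{L/F})\circ(h\ox L)$. So it also vanishes on $N_0$, and is
hyperbolic.

We have $L\ox_FF_P\cong F_P^{\,k}\x F_P(\sqrt{-1})^j$, with $k\geq1$ because
$L\subseteq F_P$. The two kinds of factor have trace forms $\qf{1}$ and
$\qf{2,-2}$, so $\sign_Pq=k$. Write
$q\simeq\qf{\ve_1u_1,\ldots,\ve_nu_n}$ with $\ve_i=\pm1$ and $u_i\in P^\x$, and
let $\rho:=\qf{1,u_1}\ox\cdots\ox\qf{1,u_n}$. Since
$\qf{u_i}\ox\rho\simeq\rho$, we have
$\rho\ox q=(\ve_1+\cdots+\ve_n)\rho=k\x\rho$ in $W(F)$. Thus $\pi:=k\x\rho$ has
the required property.
\end{proof}

\section{Positive cones}\label{sec:cones}

We show that a prepositive cone over a given ordering is unique up to sign,
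and then construct one over each non-nil ordering.

\subsection{Uniqueness}

\begin{lemma}\label{aniso}
Let $\CP$ be a prepositive cone over $P$ and let $a\in\CP$. Let $\pi$ be a
diagonal quadratic form with entries in $P^\x$. Then $h:=\pi\ox\qnd{a}$ is
anisotropic and $D(h)\subseteq\CP$.
\end{lemma}

\begin{proof}
The inclusion follows from (P2)--(P4). If $h$ is isotropic, it has a nonzero
hyperbolic summand $g$ by (W2). As $g\simeq-g$, we have
$D(g)\subseteq\CP\cap-\CP=\{0\}$. Expanding $g(x+y,x+y)=0$ gives
$\s(g(x,y))=-g(x,y)$ for all $x,y$. But the finite sums of elements $g(x,y)$
form a nonzero two-sided ideal of $A$, which contains $1$. Hence $\s(1)=-1$, a
contradiction.
\end{proof}

\begin{prop}\label{unique}
Let $\CP$ be a prepositive cone over $P$. Then $P\in\wt X_F$, and $\CP$ and
$-\CP$ are the only prepositive cones over $P$.
\end{prop}

\begin{proof}
Write $s(a):=\sign_P^\eta\qnd{a}$. A nonzero form cannot be both hyperbolic and
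anisotropic, so Lemmas~\ref{local} and~\ref{aniso} give $s(a)\neq0$ for all
$a\in\CP\sm\{0\}$. In particular $P\in\wt X_F$.

\emph{Claim: if $\CQ$ is a prepositive cone over $P$, and $a\in\CP$ and
$b\in\CQ$ satisfy $s(a)s(b)>0$, then $b\in\CP$.}

Indeed, $g:=|s(b)|\x\qnd{a}$ and $h:=|s(a)|\x\qnd{b}$ have the same signature
at $P$. Lemma~\ref{local}, applied to $g\perp-h$, provides
$\pi=\qf{v_1,\ldots,v_r}$ such that $\pi\ox g$ and $\pi\ox h$ are Witt
equivalent. Both are anisotropic by Lemma~\ref{aniso}, so they are isometric.
Therefore $v_1b\in D(\pi\ox h)=D(\pi\ox g)\subseteq\CP$, and $b\in\CP$.

If $a,b\in\CP$ and $s(a)s(b)<0$, the Claim with $\CQ=-\CP$ gives $-b\in\CP$,
contrary to (P5). So $s$ has constant sign on $\CP\sm\{0\}$. The same holds for
any prepositive cone $\CQ$ over $P$. After replacing $\CQ$ by $-\CQ$ if
necessary the two signs agree, and the Claim gives $\CQ\subseteq\CP$ and, by
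symmetry, $\CP\subseteq\CQ$.
\end{proof}

\subsection{Description of positive cones}

Let $P\in\wt X_F$. By (W1) and (W2), some form of rank $1$ has nonzero
signature at $P$. By (S1) the signatures of the forms of rank $1$ therefore
have a largest value $\mu>0$, attained by $h_0$, say. For every form $h$ we
then have
\begin{equation}\label{bound}
\sign_P^\eta h=\sign_P^\eta h_\an\leq\mu\rk h_\an\leq\mu\rk h.
\end{equation}
Call $h$ \emph{maximal} if $\sign_P^\eta h=\mu\rk h$. By \eqref{bound}, maximal
forms are anisotropic, and $g\perp h$ is maximal if and only if $g$ and $h$
are. The maximal form $\ell\x h_0$ has rank $\ell$, so it is isometric to some
$\qf{c}_\s$. Hence $m_P=\ell\mu$, and
\begin{equation}\label{M}
\CM_P^\eta\sm\{0\}=\{a\in\Sym(A,\s)^\x\mid\qf{a}_\s\text{ is maximal}\}.
\end{equation}

\begin{prop}\label{exist}
The union $\CC$ of the sets $D(h)$, for $h$ maximal, is a prepositive cone over
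$P$. An element $a\in\Sym(A,\s)$ lies in $\CC$ if and only if $\qnd{a}$ is
maximal.
\end{prop}

\begin{proof}
The set $\CC$ contains $c\neq0$, and satisfies (P3) because each $D(h)$ does.
If $g$ and $h$ are maximal and $u\in P^\x$, then $g\perp h$ and $\qf{u}\ox h$
are maximal. This gives (P2) and $P\CC\subseteq\CC$. If $g(x,x)=-h(y,y)$, then
$x=0$ since $g\perp h$ is anisotropic. This gives (P5), and hence (P4).

Let $a=h(x,x)$ with $h$ maximal. By (W1), the restriction of $h$ to $xA$ is an
orthogonal summand of $h$, so it is maximal. The map $z\mapsto xz$ induces an
isometry from $\qnd{a}$ to this restriction. The converse holds because
$a\in D(\qnd{a})$.
\end{proof}

\begin{thm}\label{main}
There is no prepositive cone over a nil ordering. Over $P\in\wt X_F$ the
prepositive cones are exactly $\CC_P(\CM_P^\eta)$ and $-\CC_P(\CM_P^\eta)$, and
\[\CC_P(\CM_P^\eta)\cap A^\x=\CM_P^\eta\sm\{0\}.\]
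Every prepositive cone is a positive cone. In particular,
\[X_{(A,\s)}=\{\CC_P(\CM_P^\eta),\,-\CC_P(\CM_P^\eta)\mid P\in\wt X_F\}.\]
\end{thm}

\begin{proof}
The first statement is part of Proposition~\ref{unique}. Let $P\in\wt X_F$. By
Proposition~\ref{exist} and \eqref{M}, $\CC\cap A^\x=\CM_P^\eta\sm\{0\}$. Thus
$\CC_P(\CM_P^\eta)$ is nonzero and contained in $\CC$, so it is a prepositive
cone over $P$. By Proposition~\ref{unique} it equals $\CC$, and $-\CC$ is the
only other one.

Now let $\CP\subseteq\CQ$ be prepositive cones over $P$ and $Q$, and let
$a\in\CP\sm\{0\}$. If $u\in P\sm Q$, then $ua$ and $-ua$ both lie in $\CQ$,
contrary to (P5). So $P\subseteq Q$, that is, $P=Q$. Then $\CQ=\pm\CP$ by
Proposition~\ref{unique}, and $\CQ=\CP$ because $a\in\CQ$.
\end{proof}

\section{Formal reality and intersections of positive cones}

In this section we recover \cite[Theorems~7.9 and~7.14]{AU-pos}. We first
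deduce from Lemma~\ref{local} the part of the local-global principle of
\cite{LU} that they require.

\begin{lemma}\label{global}
If $\sign_P^\eta h=0$ for all $P\in X_F$, then $k\x h$ is hyperbolic for some
$k\geq1$.
\end{lemma}

\begin{proof}
Otherwise the annihilator $I$ of $h$ in $W(F)$ contains no positive integer,
and so lies in a prime ideal that contains none. Every such prime ideal of
$W(F)$ is the kernel of $\sign_P$ for some $P\in X_F$, cf.\
\cite[Chapter~VIII, \S7]{Lam}. But Lemma~\ref{local} gives $\pi\in I$ with
$\sign_P\pi>0$.
\end{proof}

\begin{thm}\label{AS}
The following are equivalent:
\begin{enumerate}[$(1)$]
\item $(A,\s)$ has a prepositive cone;
\item $\CC_P(\{a\})$ satisfies \textup{(P5)} for some $P\in X_F$ and
$a\in\Sym(A,\s)^\x$;
\item for some $b\in\Sym(A,\s)^\x$, all the forms $k\x\qf{b}_\s$ are
anisotropic.
\end{enumerate}
\end{thm}

\begin{proof}
Every prepositive cone contains an invertible element by Theorem~\ref{main}, so
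(1) implies (2). Lemma~\ref{aniso} shows that (2) implies (3). If (1) fails,
all orderings are nil by Theorem~\ref{main}, and (3) fails by
Lemma~\ref{global}.
\end{proof}

\begin{thm}\label{Artin}
Let $b_1,\ldots,b_t\in F^\x$, let $Y$ be the set of orderings that contain
them, and let $\beta:=\qf{1,b_1}\ox\cdots\ox\qf{1,b_t}$. Suppose that
$a\in\Sym(A,\s)^\x$ lies in $\CP\cup-\CP$ for every positive cone $\CP$ over an
ordering in $Y$. For $z\in\Sym(A,\s)$ the following are equivalent:
\begin{enumerate}[$(1)$]
\item every positive cone over an ordering in $Y$ that contains $a$ contains
$z$;
\item $z\in D(k\x\beta\ox\qf{a}_\s)$ for some $k\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). Assume (1), with $z\neq0$, and let $r:=\rk\qnd{z}$.
For $P\in Y\cap\wt X_F$, the elements $a$ and $z$ lie in the same one of the
cones $\pm\CC$. By Proposition~\ref{exist}, $\ell\x\qnd{z}$ and $r\x\qf{a}_\s$
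then have the same signature at $P$. Since $\sign_P\beta=0$ for $P\notin Y$,
the forms $\ell\x\beta\ox\qnd{z}$ and $r\x\beta\ox\qf{a}_\s$ have the same
signature at every ordering. They also have the same rank. By
Lemma~\ref{global} and (W2) their $k$-fold multiples are isometric for some
$k\geq1$, and the first of these represents $z$.
\end{proof}

\section{Existence of positive involutions}

In this section all involutions on $A$ agree with $\s$ on $K$. Such an
involution $\tau$ is \emph{positive at} $P$ if the nonsingular quadratic form
$T_\tau(z):=\Trd_A(\tau(z)z)$ over $F$ is positive definite at $P$, cf.\
\cite{PS}. We use the explicit description of the nil orderings
\cite[Definition~3.7 and Theorem~6.4]{AU-Kneb}: $P$ is nil exactly when $\s$ is
orthogonal and $A\ox_FF_P$ is not split, or $\s$ is symplectic and $A\ox_FF_P$
is split, or $\s$ is unitary and $K\ox_FF_P$ is not a field.

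The next result is stated in \cite[Theorem~6.8]{AU-pos} without the hypothesis
in its first sentence. Unlike the rest of the paper, it relies on a deep
theorem, due to Merkurjev \cite{Merk}: a central simple algebra of exponent at
most $2$ is Brauer equivalent to a tensor product of quaternion algebras.

\begin{thm}\label{positive}
Let $P\in X_F$, and suppose that $\s$ is of the first kind or that $F$ is dense
in $F_P$. The following are equivalent:
\begin{enumerate}[$(1)$]
\item some involution $\tau$ on $A$ of the same type as $\s$ is positive at
$P$;
\item $P\in\wt X_F$.
\end{enumerate}
The implication $(1)\Rightarrow(2)$ holds without the hypothesis.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Form $\CC_P(\{1\})$ in $(A,\tau)$. Its nonzero elements
have positive reduced trace, so it is a prepositive cone. By
Proposition~\ref{unique}, $P\notin\Nil[A,\tau]=\Nil[A,\s]$.

$(2)\Rightarrow(1)$: Suppose that $F$ is dense in $F_P$. As $P$ is not nil,
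conjugate transposition on the matrix algebra $A\ox_FF_P$ has the same type as
$\s\ox\id$. So it equals $\Int(b)\circ(\s\ox\id)$ for an invertible
$b\in\Sym(A,\s)\ox_FF_P$, where $\Int(b)(z):=bzb^{-1}$, cf.\
\cite[Propositions~2.7 and~2.18]{BOI}. This involution is positive, and
positivity is an open condition on $b$. Hence $b$ may be replaced by an element
of $\Sym(A,\s)^\x$.

Suppose that $\s$ is of the first kind, so that $A$ has exponent at most $2$.
By Merkurjev's theorem, $A\cong\End_B(I)$ for a right ideal $I$ of an algebra
$B=M_n(F)\ox Q_1\ox\cdots\ox Q_r$, where the $Q_k$ are quaternion algebras.
On $M_n(F)$ take transposition. On a quaternion algebra with standard
generators $i,j$, take $\tau(i)=\pm i$ and $\tau(j)=\pm j$, with the signs
chosen so that $\tau(i)i,\tau(j)j\in P$. The basis $1,i,j,ij$ is orthogonal for
$T_\tau$ and has positive values. Trace forms multiply under tensor products,
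so we obtain an involution $\tau$ on $B$ that is positive at $P$.

The form $\qf{1}_\tau$ is anisotropic, so $B=I\perp I^\perp$ by (W1). Write
$1=e+e'$ accordingly. Then $e^2=e$, $I=eB$ and $\tau(e)e'=0$. Thus
$\tau(e)=\tau(e)e$ is symmetric, and $\tau(e)=e$. So $\tau$ restricts to
$eBe\cong A$. The restriction is positive at $P$, because $\Trd_B$ restricts to
$\Trd_{eBe}$. By the first implication, $P\notin\Nil[A,\tau]$. As $P$ is nil
for one of the two types of the first kind, $\tau$ and $\s$ have the same type.
\end{proof}

We now show that the hypothesis cannot be omitted. Let $F:=\Q(x,y)$ and
$K:=F(\omega)$, with $\omega$ a primitive cube root of unity. Let $A$ be the
symbol algebra of degree $3$ over $K$ with generators $u,v$ and relations
\[u^3=x,\qquad v^3=y,\qquad uv=\omega vu.\]
It has a unitary involution $\s$ with $\s(u)=u$, $\s(v)=v$ and
$\s(\omega)=\omega^{-1}$. Order $\Z^2$ lexicographically, and let $P$ be the
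ordering of $F$ in which a polynomial has the sign of its coefficient of least
exponent.

This algebra (over $\mathbb{C}(x,y)$) and its leading terms were used by
Cimpri\v c \cite[Section~3]{Cim} to exhibit a formally real involution whose
trace form is not positive semidefinite. Here we have to exclude all unitary
involutions at once.

\begin{thm}\label{counter}
For this algebra $P\in\wt X_F$, but no unitary involution on $A$ is positive
at $P$.
\end{thm}

\begin{proof}
Since $K=F(\sqrt{-3})$, no ordering of $F$ is nil.

Every element of $A$ is a quotient $f/g$, where $f=\sum c_{rs}u^rv^s$ with
$c_{rs}\in\Q(\omega)$ and $0\neq g\in\Q[x,y]$. For $f\neq0$, let $w(f)$ be the
least $(r,s)$ with $c_{rs}\neq0$. Then $w(ff')=w(f)+w(f')$. So $A$ is a
division algebra, and $w$ extends to a valuation $A^\x\to\Z^2$ with
$w(F^\x)=3\Z^2$. The reduced trace of $u^rv^s$ is $3u^rv^s$ if
$(r,s)\in3\Z^2$, and $0$ otherwise. Hence $w(a)\notin3\Z^2$ whenever $a\neq0$
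and $\Trd_A(a)=0$.

Let $\tau$ be a unitary involution. The space $\Sym(A,\tau)$ has dimension $9$
over $F$, and the reduced characteristic polynomials of its elements have
coefficients in $F$, cf.\ \cite[\S2.B]{BOI}. Choose $a\neq0$ in this space with
$\Trd_A(a)=0$. Its reduced characteristic polynomial is $X^3+pX+q$, with
$p\in F$ and $q\in F^\x$. The form $T_\tau$ has the Gram matrix
$(\Trd_A(a^{r+s}))_{0\leq r,s\leq2}$ on $1,a,a^2$, with determinant
\[
\det\begin{pmatrix}3&0&-2p\\0&-2p&-3q\\-2p&-3q&2p^2\end{pmatrix}
=-4p^3-27q^2.
\]
It suffices to show that this is negative at $P$, which is clear if $p=0$. Let
$p\neq0$. Then $w(pa)\notin3\Z^2$, whereas $w(a^3),w(q)\in3\Z^2$. In the
equation $a^3+pa+q=0$ the least value must occur twice, so
$w(a^3)=w(q)<w(pa)$. Therefore $w(q^2)=6w(a)<w(p^3)$, and $-4p^3-27q^2$ has the
sign of $-27q^2$.
\end{proof}

\begin{remark}\label{consequences}
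The example also contradicts the following statements of \cite{AU-pos}, which
are maintained in \cite{AU-sign}. By \cite[Proposition~4.4]{AU-PS}, for
$a\in\Sym(A,\s)^\x$ and $Q\in X_F$ we have $|\sign_Q^\eta\qf{a}_\s|\leq3$, with
equality exactly when $\s_a:=\Int(a^{-1})\circ\s$ is positive at $Q$.
\begin{enumerate}[(1)]
\item By Theorem~\ref{counter}, $m_P<3$, whereas
\cite[Proposition~6.7]{AU-pos} would give $m_P=3$. By Theorem~\ref{main}, the
invertible elements of a cone on $A\ox_FF_P$ have signature $\pm3$. So the
cones over $P$ do not extend to $A\ox_FF_P$, contrary to
\cite[Proposition~5.8]{AU-pos}.

\item The sets $\{\CP\mid a\in\CP\}$, for $a\in\Sym(A,\s)^\x$, cover
$X_{(A,\s)}$ and are open in the topology of \cite[Section~9]{AU-pos}. Take
finitely many such elements $a_1,\ldots,a_r$. By Theorem~\ref{counter}, each
trace form $T_{\s_{a_i}}$ takes a value $f_i\in F$ that is negative at $P$.
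Send $y$ to a small positive transcendental real number, and then $x$ to a much
smaller positive real number that is algebraically independent of it. This
gives an archimedean ordering $Q$ at which all the $f_i$ are negative, so that
$|\sign_Q^\eta\qf{a_i}_\s|<3$ for all $i$. But $m_Q=3$ by
Theorem~\ref{positive}, so no $a_i$ lies in a cone over $Q$. Thus $X_{(A,\s)}$
is not quasicompact, and in particular not spectral, contrary to
\cite[Theorem~9.12]{AU-pos}.
\end{enumerate}
\end{remark}

\end{document}
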